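\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{defn}[Th]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the $L^p$-boundedness of general FIOs]
{A short proof of the $L^p$-boundedness of Fourier integral operators with
amplitudes in general H\"ormander classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

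\begin{document}

\begin{abstract}
We give a short proof of the theorem of Castro, Israelsson and Staubach on the
global $L^p$-boundedness of Fourier integral operators with amplitudes in
$S^m_{\rho,\delta}(\R^n)$, $0\leq\rho\leq1$, $0\leq\delta<1$, including the
endpoint order. The proof rests on one $L^2$--$L^1$ inequality, obtained from a
single decomposition of frequency space into cones. It uses no exceptional set,
no composition theorem and no passage from local to global estimates. The
underlying $L^2$-theorem is proved as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Fourier integral operator (FIO)
\begin{equation}\label{eq:FIO}
T_a^\varphi f(x)=\frac1{(2\pi)^n}\int_{\R^n}e^{i\varphi(x,\xi)}\,a(x,\xi)\,
\widehat f(\xi)\dd\xi,
\end{equation}
where $\varphi\in\Phi^2$ is strongly non-degenerate and
$a\in S^m_{\rho,\delta}(\R^n)$ with $0\leq\rho\leq1$, $0\leq\delta<1$. We give a
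short proof that $T_a^\varphi$ is bounded on $L^p(\R^n)$, $1<p<\infty$, when
\begin{equation}\label{eq:order}
m=-(n-\rho)\Big|\frac1p-\frac12\Big|-\lambda,\qquad
\lambda:=n\max\Big(0,\frac{\delta-\rho}2\Big).
\end{equation}

For $\rho\geq1/2$ and $\delta=1-\rho$ the local form of this result is the theorem
of A.~Seeger, C.~Sogge and E.~M.~Stein \cite{SSS}, which M.~Ruzhansky and
M.~Sugimoto \cite{RuSu} made global for $\rho=1$. The case $p=2$ is due to
D.~Dos Santos Ferreira and W.~Staubach \cite{DS}. The general case is the main
theorem of A.~J.~Castro, A.~Israelsson and W.~Staubach \cite{CIS}. Their preprint
has an additional loss for $0<\rho<1/2$, while the order \eqref{eq:order} is that of
the journal version, as quoted in \cite[Theorem~A]{ZL}. A.~Israelsson,
T.~Mattsson and W.~Staubach \cite{IMS} extended the theorem to Besov and
Triebel-Lizorkin spaces. For $\delta>\rho$ the term $\lambda$ has since been
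reduced in certain ranges: for $p>2$ by Shen and Zhu (see
\cite[Theorem~B]{YZZ}) and by G.~Wang and S.~He \cite{WH}, and for $p<2$ by
X.~Ye, C.~Zhang and X.~Zhu \cite{YZZ} and by X.~Zhu and W.~Li \cite{ZL}. We do
not treat those refinements, nor the case $\delta=1$.

The proof in \cite{CIS} tests the operator on Hardy space atoms. It cuts each
dyadic shell into its own family of cones, builds an exceptional set from all
these families, and estimates the kernel of each piece off that set. The adjoint
requires a composition theorem, the global estimate is transferred from a local
one, and $\rho=0$ has a separate proof. The arguments in \cite{YZZ,ZL} use more
convenient exceptional sets, but retain the double decomposition and the separate
estimates on and off those sets. Another route, for narrower classes of
amplitudes, goes through the Hardy spaces for FIOs of H.~Smith \cite{Smith} and of
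A.~Hassell, P.~Portal and J.~Rozendaal \cite{HPR}.

Here the theorem is derived from one inequality. If $a\in S^{-\lambda}_{\rho,\delta}$
vanishes for $|\xi|<R$ and $g$ is supported in a cube of side $R^{-\rho}$, then
\begin{equation}\label{eq:key}
\|T_a^\varphi g\|_{L^1}+\|(T_a^\varphi)^*g\|_{L^1}\lesssim R^{-\rho/2}\|g\|_{L^2}.
\end{equation}
To prove it we cut all the frequencies $|\xi|\geq R$ at once into cones of
aperture $R^{-\rho/2}$, and apply the Cauchy-Schwarz inequality with a weight. The
$L^1$-norms are taken over all of $\R^n$, so there is no exceptional set and
nothing to globalise. After the phase is frozen at the centre of the cube, the
bound for the adjoint becomes a translation invariant case of the direct
estimate, so no composition theorem is needed. The argument is the same for every
$\rho\in[0,1]$. We also prove the $L^2$-theorem and the low frequency bound, which
\cite{CIS} takes from \cite{DS}. Apart from textbook inequalities, we quote only
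Hadamard's inverse function theorem and Fefferman-Stein interpolation.

Several ingredients are borrowed. The angular decomposition and its use with
Euler's identity go back to C.~Fefferman \cite{Feff} and \cite{SSS}, and a
decomposition adapted to $\rho$ is used in \cite{IMS}. Keeping one cone for all
frequencies above a threshold, with an anisotropic weighted $L^2$-norm, is
modelled on the coherent molecules of \cite{Smith}. Weighted $L^2$-estimates for
single dyadic shells occur in the case $\rho=0$ of \cite{CIS} and, together with
orthogonality of the cones, in \cite[Section~4.1]{ZL}, which is the closest
precedent for our computation. The passage to $\BMO$ follows C.~Fefferman's scheme
for pseudodifferential operators \cite{Feff2}, and the $L^2$-proof is an almost
orthogonality argument of the classical kind \cite[Chapters~VII and~IX]{Stein}.
Our contribution is the direct proof of \eqref{eq:key} and the observation that it
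suffices.

Section \ref{sec:prelim} contains the definitions and the quoted results. In
Section \ref{sec:red} we dispose of the low frequencies and describe the freezing
of the phase. The $L^2$-theorem is proved in Section \ref{sec:L2}, the inequality
\eqref{eq:key} in Section \ref{sec:dec}, and the $L^p$-theorem in Section
\ref{sec:Lp}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq1$, $0\leq\rho\leq1$, $0\leq\delta<1$, and $\lambda$ is given by
\eqref{eq:order}. We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$,
$\jap\xi=(1+|\xi|^2)^{1/2}$ and $\xi=(\xi',\xi_n)$. The constants implied by
$\lesssim$ and $\approx$ depend only on $n,p,\rho,\delta$, on the number of
derivatives taken, and on finitely many of the constants in the definitions below.
If an amplitude or a phase depends on parameters, its membership of a class is
always meant uniformly in them.

Fix $\psi_0\in\mathcal C_c^\infty(B(0,2))$ with $\psi_0=1$ on $B(0,1)$, and put
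$\psi_j(\xi)=\psi_0(2^{-j}\xi)-\psi_0(2^{1-j}\xi)$ for $j\geq1$.

\begin{defn}
The class $S^m_{\rho,\delta}=S^m_{\rho,\delta}(\R^n)$ consists of the smooth
functions on $\R^n\times\R^n$ such that
$|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\leq
C_{\alpha,\beta}\jap\xi^{m-\rho|\alpha|+\delta|\beta|}$ for all $\alpha,\beta$.
\end{defn}

By Leibniz's rule, multiplying $a\in S^m_{\rho,\delta}$ by a function that obeys the
$S^{m'}_{1,0}$-estimates on $\supp a$ gives an element of $S^{m+m'}_{\rho,\delta}$.
Also, for $R\geq1$ and fixed $t\geq0$,
\begin{equation}\label{eq:trade}
a\in S^m_{\rho,\delta},\quad a=0\text{ for }|\xi|<R
\quad\Longrightarrow\quad R^t a\in S^{m+t}_{\rho,\delta}.
\end{equation}

\begin{defn}
A real function $\varphi\in\mathcal C^\infty(\R^n\times(\R^n\setminus\{0\}))$,
positively homogeneous of degree one in $\xi$, belongs to $\Phi^2$ if
\[
|\partial_\xi^\alpha\partial_x^\beta\varphi(x,\xi)|\leq
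C_{\alpha,\beta}|\xi|^{1-|\alpha|},\qquad|\alpha|+|\beta|\geq2.
\]
It is strongly non-degenerate \emph{(SND)} if the matrix
$M=(\partial_{x_j}\partial_{\xi_k}\varphi)$ satisfies $|\det M|\geq c>0$ everywhere.
\end{defn}

From now on $\varphi\in\Phi^2$ is SND, and $T_a=T_a^\varphi$ is defined on
$\mathscr S(\R^n)$ by \eqref{eq:FIO}. Both $M$ and $M^{-1}$ are bounded, so Euler's
identity $\nabla_x\varphi=M\xi$ gives $|\nabla_x\varphi|\approx|\xi|$. Hadamard's
theorem \cite[Theorem~1.22]{Schwartz} says that a $\mathcal C^1$ map
$\R^n\to\R^n$ whose differential has a uniformly bounded inverse is a
diffeomorphism. Hence, for each $\xi\neq0$, the map
$x\mapsto\nabla_\xi\varphi(x,\xi)$ is a diffeomorphism, and
\begin{equation}\label{eq:bilip}
|\nabla_\xi\varphi(x,\xi)-\nabla_\xi\varphi(z,\xi)|\approx|x-z|,\qquad
\int|F(\nabla_\xi\varphi(x,\xi))|\dd x\approx\|F\|_1.
\end{equation}

\begin{Lem}\label{lem:nonstat}
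Let $F\in\mathcal C_c^\infty(\R^n)$, $h>0$ and $B,L\geq0$, and suppose that
$\|\partial^\alpha F\|_1\lesssim Bh^{|\alpha|}$ for all $\alpha$. Let $\phi$ be real
and smooth near $\supp F$, with $|\nabla\phi|\gtrsim L$ and
$|\partial^\alpha\phi|\lesssim Lh^{|\alpha|-1}$ on $\supp F$ for $|\alpha|\geq1$.
Then $|\int e^{i\phi}F|\lesssim B(1+L/h)^{-n-1}$.
\end{Lem}

\begin{proof}
We may assume $L\geq h$. The field $v=\nabla\phi/|\nabla\phi|^2$ satisfies
$|\partial^\alpha v|\lesssim L^{-1}h^{|\alpha|}$. Integration by parts replaces $F$
by $i\dv(Fv)$, and thus $B$ by $Bh/L$. Do this $n+1$ times.
\end{proof}

Recall that $\|f\|_{\BMO}=\sup_Q\inf_{c\in\mathbb C}|Q|^{-1}\int_Q|f-c|$, where $Q$
runs over all cubes. The following theorem is due to C.~Fefferman and E.~M.~Stein
\cite{FS}, see \cite[Chapter~IV, \S5.2]{Stein}.

\begin{Prop}\label{prop:FS}
Let $U_z$, $0\leq\re z\leq1$, be uniformly bounded operators on $L^2$, weakly
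continuous in $z$ on the strip and weakly holomorphic in its interior. Suppose that,
for $f\in L^2\cap L^\infty$,
\[
\|U_zf\|_2\leq C\|f\|_2\quad(\re z=0),\qquad
\|U_zf\|_{\BMO}\leq C\|f\|_\infty\quad(\re z=1).
\]
Then for $2\leq q<\infty$ the operator $U_{1-2/q}$ is bounded on $L^q$, with a bound
depending only on $C$, $n$ and $q$.
\end{Prop}

\section{Reduction and freezing of the phase}\label{sec:red}

We first remove the low frequencies, where the phase is singular (compare
\cite[Theorem~1.18]{DS}).

\begin{Lem}\label{lem:low}
If $a\in S^m_{\rho,\delta}$ vanishes for $|\xi|>4$, then $T_a$ is bounded on $L^p$
for $1<p<\infty$.
\end{Lem}

\begin{proof}
Fix $q$ with $1<q\leq\min(p,2)$ and $(n-1)q<n$. Let first $n\geq2$, and put
$\mathbf t(x)=\nabla_\xi\varphi(x,e_n)$ and $\theta=\varphi-\mathbf t(x)\cdot\xi$.
The mean value theorem on the unit sphere gives $|\nabla_\xi\theta|\lesssim1$. Hence
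$\sigma=e^{i\theta}a$ is bounded and
$|\partial_\xi^\alpha\sigma|\lesssim|\xi|^{1-|\alpha|}$ for $|\alpha|\geq1$. The
$\xi$-derivatives of $\sigma$ of order at most $n$ are therefore in $L^q$, uniformly
in $x$. They are also weak derivatives, since almost every line parallel to an axis
misses the origin. By the Hausdorff-Young inequality, the inverse Fourier transform
$k(x,\cdot)$ of $\sigma(x,\cdot)$ satisfies $\|\jap\cdot^nk(x,\cdot)\|_{q'}\lesssim1$.
H\"older's inequality now gives
\[
|T_af(x)|^q=\Big|\int k(x,y)f(\mathbf t(x)-y)\dd y\Big|^q
\lesssim\big(\jap\cdot^{-nq}*|f|^q\big)(\mathbf t(x)),
\]
and we conclude by \eqref{eq:bilip} and Young's inequality in $L^{p/q}$.

If $n=1$, then $\varphi(x,\xi)=\partial_\xi\varphi(x,\pm1)\,\xi$ for $\pm\xi>0$. The
same argument, with $\theta=0$, applies to the two functions
$\mathbf 1_{\{\pm\xi>0\}}(D)f$, whose $L^p$-norms are $\lesssim\|f\|_p$ by
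M.~Riesz's theorem.
\end{proof}

Let $\Gamma=\{\xi:|\xi'|<\varepsilon\xi_n\}$, which is $(0,\infty)$ if $n=1$. This
cone is convex, and on it $M(x,\xi)=M(x,e_n)+O(\varepsilon)$. Fixing $\varepsilon$
small, we get from the mean value theorem
\begin{equation}\label{eq:cone}
|\nabla_x\varphi(x,\xi)-\nabla_x\varphi(x,\eta)|\approx|\xi-\eta|,
\qquad\xi,\eta\in\Gamma.
\end{equation}
Call an amplitude \emph{reduced} if its support is a compact subset of
$\R^n\times\{\xi\in\Gamma:|\xi|\geq1\}$. The kernel of $T_a$ is then a Schwartz
function, which justifies the manipulations below. No constant will depend on the
size of the support.

When estimating $\|T_af\|_p$ for an amplitude that vanishes for $|\xi|<1$, we may
assume that $a$ is reduced. Indeed, a homogeneous partition of unity splits $a$ into
$O(1)$ pieces, each supported in $\R^n\times\Gamma$ after an orthogonal change of the
variable $\xi$ and of the variable of $f$. We then multiply by
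$\psi_0(x/N)\psi_0(\xi/N)\in S^0_{1,0}$, let $N\to\infty$ and use Fatou's lemma.

The next lemma says that on a small cube $T_a^*$ behaves like a Fourier multiplier
with the phase frozen at the centre.

\begin{Lem}\label{lem:freeze}
Let $R\geq1$, $s=R^{-\rho}$, and let $a\in S^m_{\rho,\delta}$ be reduced and vanish
for $|\xi|<R$. Let $g\in L^2$ be supported in a cube with centre $z$ and side $s$, and
put $G(\xi)=e^{i\varphi(z,\xi)}\,\widehat{T_a^*g}(\xi)$. Then
\[
\|\partial^\alpha G\|_2\lesssim s^{|\alpha|}\sum_{|\beta|\leq|\alpha|}
\|T^*_{a_{\alpha,\beta}}g_\beta\|_2,
\]
where $|g_\beta|\leq|g|$ and the $a_{\alpha,\beta}\in S^m_{\rho,\delta}$ are supported
in $\supp a$.
\end{Lem}

\begin{proof}
We have
$\overline{G(\xi)}=\int e^{i\varphi(x,\xi)-i\varphi(z,\xi)}a(x,\xi)\overline{g(x)}\dd x$.
Applying $s^{-1}\partial_{\xi_k}$ replaces $a$ by
\[
s^{-1}\partial_{\xi_k}a+i\sum_{l=1}^n\frac{x_l-z_l}{s}\;
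a\int_0^1M_{lk}(z+t(x-z),\xi)\dd t.
\]
The first term is in $S^m_{\rho,\delta}$ by \eqref{eq:trade}, and the integrals obey
the $S^0_{1,0}$-estimates on $\supp a$. Attach the factors $(x_l-z_l)/s$ to $g$,
iterate, and use Plancherel's theorem. This gives the claim with
$g_\beta=((x-z)/s)^\beta g$.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2}-results}\label{sec:L2}

The following is the high frequency part of \cite[Theorem~2.7]{DS}. A reader who
accepts it can pass to Section \ref{sec:dec}.

\begin{Prop}\label{prop:L2}
If $a\in S^{-\lambda}_{\rho,\delta}$ is reduced, then $\|T_af\|_2\lesssim\|f\|_2$.
\end{Prop}

\begin{proof}
If $\rho>\delta$ we may replace $\rho$ by $\delta$ without changing $\lambda$. So
assume $\rho\leq\delta$, in which case $2\lambda=n(\delta-\rho)$. In Steps 1 and 2 we
suppose that $a$ is supported where $R\leq|\xi|\leq4R$, with $R\geq1$, and we put
$s=R^{-\rho}$.

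\step{Step 1 - One shell and one cube}
Let $Q$ be a cube of side $s$, and let $\zeta\geq\mathbf 1_Q$ be smooth and supported
in $2Q$, with $|\partial^\beta\zeta|\lesssim s^{-|\beta|}\leq R^{\delta|\beta|}$. Then
$\int\zeta|T_af|^2$ is a quadratic form in $\widehat f$ whose kernel is a constant
multiple of
\[
K(\xi,\eta)=\int e^{i\varphi(x,\xi)-i\varphi(x,\eta)}\,\zeta(x)\,a(x,\xi)\,
\overline{a(x,\eta)}\dd x.
\]
By \eqref{eq:cone} and $\varphi\in\Phi^2$, Lemma \ref{lem:nonstat} applies with
$L=|\xi-\eta|$, $h=R^\delta$ and $B=s^nR^{-2\lambda}=R^{-n\delta}$. Thus
$|K|\lesssim R^{-n\delta}(1+R^{-\delta}|\xi-\eta|)^{-n-1}$, and Schur's test gives
$\|T_af\|_{L^2(Q)}\lesssim\|f\|_2$. Equivalently, $\|T_a^*g\|_2\lesssim\|g\|_2$ for
$g$ supported in $Q$.

\step{Step 2 - Summing over the cubes}
Tile $\R^n$ by the cubes $Q_k$ with side $s$ and centres $sk$, $k\in\Z^n$. For
$g\in L^2$ put $v_k=T_a^*(\mathbf 1_{Q_k}g)$,
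$G_k=e^{i\varphi(sk,\cdot)}\widehat{v_k}$ and $d_k=\|g\|_{L^2(Q_k)}$. Lemma
\ref{lem:freeze} and Step 1 give $\|\partial^\alpha G_k\|_2\lesssim s^{|\alpha|}d_k$.
By \eqref{eq:bilip} and $R^{-1}\leq s$, Lemma \ref{lem:nonstat} applies with
$L=s|k-l|$, $h=s$ and $B=d_kd_l$, and yields
\[
|\jap{v_k,v_l}|\approx\Big|\int e^{i\varphi(sl,\xi)-i\varphi(sk,\xi)}\,
G_k\overline{G_l}\dd\xi\Big|\lesssim(1+|k-l|)^{-n-1}d_kd_l.
\]
Summing in $k$ and $l$, we get $\|T_a^*g\|_2^2\lesssim\sum_kd_k^2=\|g\|_2^2$.

\step{Step 3 - Summing over the shells}
For general $a$ put $a_j=a\psi_j$ and $c_j=\|\widehat f\|_{L^2(\supp\psi_j)}$,
$j\geq0$. By Step 2, $\|T_bf\|_2\lesssim2^{jt}c_j$ whenever
$b\in S^{t-\lambda}_{\rho,\delta}$ is supported in $\supp a_j$. The identity
\begin{equation}\label{eq:diff}
\partial_lT_b=T_{ib\,\partial_{x_l}\varphi+\partial_{x_l}b}
\end{equation}
then shows that $\|\nabla T_{a_k}f\|_2\lesssim2^kc_k$. It also shows that
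\[
T_{a_j}=\sum_{l=1}^n\big(\partial_lT_{b_l}-T_{\partial_{x_l}b_l}\big),\qquad
b_l=\frac{a_j\,\partial_{x_l}\varphi}{i|\nabla_x\varphi|^2}\in
S^{-1-\lambda}_{\rho,\delta}.
\]
Moving $\partial_l$ to the other factor we obtain, for $j\geq k$,
\[
|\jap{T_{a_j}f,T_{a_k}f}|\lesssim\big(2^{k-j}+2^{-(1-\delta)j}\big)c_jc_k
\lesssim2^{-(1-\delta)(j-k)}c_jc_k.
\]
Since $\delta<1$, it follows that $\|T_af\|_2^2\lesssim\sum_jc_j^2\lesssim\|f\|_2^2$.
\end{proof}

\section{Decomposition of the FIOs}\label{sec:dec}

We come to the main estimate. Its proof splits $T_af$ into about $s^{-(n-1)/2}$
pieces, each concentrated in the $L^2$-sense on a plate of volume $s^{(n+1)/2}$.

\begin{Prop}\label{prop:main}
Let $R\geq1$, $s=R^{-\rho}$, and let $a\in S^{-\lambda}_{\rho,\delta}$ vanish for
$|\xi|<R$. Then for $f\in\mathscr S(\R^n)$
\[
\|T_a^\varphi f\|_1\lesssim s^{1/2}\sum_{|\alpha|\leq n}s^{-|\alpha|}
\|\partial^\alpha\widehat f\|_2.
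\]
\end{Prop}

\begin{proof}
We may assume that $a$ is reduced.

\step{Step 1 - The cones}
Choose $\chi\in\mathcal C_c^\infty(\R^{n-1})$ with
$\sum_{\nu\in\Z^{n-1}}\chi(\cdot-\nu)=1$, and put
\[
u_\nu(\xi)=\frac{\xi'}{\sqrt s\,\xi_n}-\nu,\qquad
\Gamma_\nu=\{\xi\in\Gamma:u_\nu(\xi)\in\supp\chi\}.
\]
Then $T_a=\sum_\nu T^\nu$, where $T^\nu$ has the amplitude $a\,\chi(u_\nu)$. The cones
$\Gamma_\nu$ have bounded overlap, and $O(s^{-(n-1)/2})$ of them are non-empty. (If
$n=1$ there is one piece, and $\chi=1$.) Fix a non-empty $\Gamma_\nu$ and write
$u=u_\nu$ and $\omega=(\sqrt s\,\nu,1)$, so that $|\omega|\approx1$ and
$\xi/\xi_n=\omega+\sqrt s\,(u,0)$. Define
\[
Ay=\Big(\frac{y'}{\sqrt s},\frac{\omega\cdot y}{s}\Big),\qquad
V=A\nabla_\xi,\qquad w(x)=A\nabla_\xi\varphi(x,\omega).
\]
The matrix $A$ has entries $O(1/s)$ and determinant $s^{-(n+1)/2}$. Direct
differentiation gives
\begin{equation}\label{eq:Vu}
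V_ku=\frac{e_k}{s\xi_n}\quad(k<n),\qquad V_nu=-\frac{u}{s\xi_n}.
\end{equation}
We claim also that
\begin{equation}\label{eq:Vphi}
V_k\varphi(x,\xi)-w_k(x)=\sum_{1\leq|\gamma|\leq2}c_{k,\gamma}(x,\xi)\,u^\gamma,
\end{equation}
where the $c_{k,\gamma}$ obey the $S^0_{1,0}$-estimates on $\supp a$. By homogeneity,
$V\varphi(x,\xi)=A\nabla_\xi\varphi(x,\xi/\xi_n)$. Put
$\omega_t=(1-t)\omega+t\xi/\xi_n$. By Taylor's formula, the left-hand side of
\eqref{eq:Vphi} equals
\begin{align*}
&\sum_{j<n}u_j\int_0^1(\partial_{\xi_j}\partial_{\xi_k}\varphi)(x,\omega_t)\dd t
&&\text{if }k<n,\\
&\sum_{j,l<n}u_ju_l\int_0^1(1-t)\,\omega\cdot
(\partial_{\xi_j}\partial_{\xi_l}\nabla_\xi\varphi)(x,\omega_t)\dd t
&&\text{if }k=n.
\end{align*}
In the second case there is no linear term, because
$\omega\cdot\nabla_\xi\partial_{\xi_j}\varphi(x,\omega)=0$ by Euler's identity. Now
$|\omega_t|\geq1$, and $\omega_t$ obeys the $S^0_{1,0}$-estimates on $\supp a$. As
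$\varphi\in\Phi^2$, the claim follows from the chain rule.

\step{Step 2 - A weighted estimate for one cone}
Consider the integrals $I[F](x)=\int e^{i\varphi(x,\xi)}F(x,\xi)\dd\xi$ with
\begin{equation}\label{eq:form}
F(x,\xi)=b(x,\xi)\,\kappa(u(\xi))\,s^{-|\alpha|}\partial^\alpha\widehat f(\xi),
\end{equation}
where $b\in S^{-\lambda}_{\rho,\delta}$ is supported in $\supp a$, and $\kappa$ is a
monomial times a derivative of $\chi$. The function $T^\nu f$ is such an integral,
with $\alpha=0$. We regard $\kappa(u)$ as part of the function on which $T_b$ acts,
so that Proposition \ref{prop:L2} gives
\[
\|I[F]\|_2\lesssim s^{-|\alpha|}\|\partial^\alpha\widehat f\|_{L^2(\Gamma_\nu)}.
\]
Since $V_k$ has constant coefficients, one integration by parts gives
\[
w_k\,I[F]=I\big[(w_k-V_k\varphi)F+iV_kF\big].
\]
By \eqref{eq:Vu} and \eqref{eq:Vphi}, the expression in brackets is a sum of $O(1)$
functions of the form \eqref{eq:form}, with $|\alpha|$ increased by at most one. Here
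we use that $V_kb$ and $b/(s\xi_n)$ belong to $S^{-\lambda}_{\rho,\delta}$, which
follows from \eqref{eq:trade} because $1/s=R^\rho$ and $\rho\leq1$. Applying this up
to $n$ times, we obtain
\begin{equation}\label{eq:weighted}
\|\jap w^nT^\nu f\|_2\lesssim\sum_{|\alpha|\leq n}s^{-|\alpha|}
\|\partial^\alpha\widehat f\|_{L^2(\Gamma_\nu)}.
\end{equation}

\step{Step 3 - Summing over the cones}
By \eqref{eq:bilip}, $\|\jap w^{-n}\|_2\approx(\det A)^{-1/2}=s^{(n+1)/4}$. Using
\eqref{eq:weighted} and the Cauchy-Schwarz inequality, first in $x$ and then in $\nu$,
we conclude that
\begin{align*}
\|T_af\|_1&\lesssim s^{(n+1)/4}\sum_{|\alpha|\leq n}s^{-|\alpha|}\sum_\nu
\|\partial^\alpha\widehat f\|_{L^2(\Gamma_\nu)}\\
&\lesssim s^{(n+1)/4}\,s^{-(n-1)/4}\sum_{|\alpha|\leq n}s^{-|\alpha|}
\|\partial^\alpha\widehat f\|_2.\qedhere
\end{align*}
\end{proof}

\begin{Cor}\label{cor:key}
Let $R\geq2$, and let $a\in S^{-\lambda}_{\rho,\delta}$ be reduced and vanish for
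$|\xi|<R$. Then \eqref{eq:key} holds for every smooth $g$ supported in a cube of side
$s=R^{-\rho}$.
\end{Cor}

\begin{proof}
Let $z$ be the centre of the cube. To estimate $T_ag$, apply Proposition
\ref{prop:main} to the phase $\varphi(x,\xi)-z\cdot\xi$ and to $f=g(\cdot+z)$, for
which $\|\partial^\alpha\widehat f\|_2\lesssim s^{|\alpha|}\|g\|_2$.

For the adjoint, Lemma \ref{lem:freeze} and Proposition \ref{prop:L2} give
$\|\partial^\alpha G\|_2\lesssim s^{|\alpha|}\|g\|_2$. Since
$G\in\mathcal C_c^\infty$ vanishes for $|\xi|<R$,
\[
T_a^*g(y)=\frac1{(2\pi)^n}\int e^{iy\cdot\xi-i\varphi(z,\xi)}
\big(1-\psi_0(2\xi/R)\big)\,G(\xi)\dd\xi.
\]
The phase $y\cdot\xi-\varphi(z,\xi)$ is in $\Phi^2$ and SND, uniformly in $z$, and the
amplitude is in $S^0_{\rho,0}$. Apply Proposition \ref{prop:main} with
$\widehat f=G$, with $\delta=\lambda=0$, and with $R/2$ in place of $R$.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp}-results}\label{sec:Lp}

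\begin{Th}\label{thm:main}
Let $n\geq1$, $0\leq\rho\leq1$, $0\leq\delta<1$ and $1<p<\infty$. Suppose that
$\varphi\in\Phi^2$ is \emph{SND} and that $a\in S^m_{\rho,\delta}(\R^n)$ with
\[
m=-(n-\rho)\Big|\frac1p-\frac12\Big|-n\max\Big(0,\frac{\delta-\rho}2\Big).
\]
Then $T_a^\varphi$ extends to a bounded operator on $L^p(\R^n)$.
\end{Th}

\begin{Rem}
The order in \cite[Theorem~6.4]{CIS}, where $\rho>0$, is
\[
m-(n-1)\max\Big(0,\frac12-\rho\Big)\Big|\frac1p-\frac12\Big|\leq m,
\]
so that result is contained in \emph{Theorem \ref{thm:main}}. The theorem on exotic
amplitudes, \cite[Theorem~6.2]{CIS}, is the case $\rho=0$.
\end{Rem}

\begin{proof}[Proof of \emph{Theorem \ref{thm:main}}]
Lemma \ref{lem:low} takes care of $a\,\psi_0(\xi/2)$, so we may assume that $a$ is
reduced and vanishes for $|\xi|<2$. Put $m_\infty=-\lambda-(n-\rho)/2$. In Steps 1 and
2, $b\in S^{m_\infty}_{\rho,\delta}$ is any reduced amplitude that vanishes for
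$|\xi|<2$, the operator $U_b$ is either $T_b$ or $T_b^*$, and
$f\in L^2\cap L^\infty$ with $\|f\|_\infty\leq1$.

\step{Step 1 - Averages over a cube}
Suppose that $b$ vanishes for $|\xi|<R$, where $R\geq2$, and let $Q$ be a cube of side
$1/R\leq R^{-\rho}$. By \eqref{eq:trade}, Corollary \ref{cor:key} applies to
$R^{(n-\rho)/2}b$. It gives $\|U_b^*g\|_1\lesssim R^{-n/2}\|g\|_2$ for smooth $g$
supported in $Q$, and by duality
\begin{equation}\label{eq:average}
\frac1{|Q|}\int_Q|U_bf|^2\dd x\lesssim1.
\end{equation}
By covering, \eqref{eq:average} holds for every cube of side at least $1/(2R)$.

\step{Step 2 - The estimate in BMO}
We show that $\|U_bf\|_{\BMO}\lesssim1$. By \eqref{eq:diff} and the identity
$\partial_lT_b^*=T^*_{-i\xi_lb}$, for $j\geq1$ we have
$2^{-j|\alpha|}\partial^\alpha U_{b\psi_j}=U_{\tilde b}$, where
$\tilde b\in S^{m_\infty}_{\rho,\delta}$ is supported in $\supp(b\psi_j)$. Apply
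\eqref{eq:average} to these amplitudes, with $R=\max(2,2^{j-1})$. On any cube $Q$ of
side $2^{-j}$, Sobolev's inequality then gives
\begin{equation}\label{eq:gradient}
\sup_Q|\nabla U_{b\psi_j}f|\lesssim2^j\sum_{|\alpha|\leq n+1}
\Big(\frac1{|Q|}\int_Q|2^{-j|\alpha|}\partial^\alpha U_{b\psi_j}f|^2\dd x\Big)^{1/2}
\lesssim2^j.
\end{equation}

Now let $Q$ be an arbitrary cube, of side $r$. If $r\geq1/2$, use
\eqref{eq:average} with $R=2$. Otherwise choose $k\geq1$ with
$2^{-k-1}\leq r<2^{-k}$ and write
\[
b=\sum_{j=1}^kb\psi_j+b\,\big(1-\psi_0(2^{-k}\xi)\big).
\]
By \eqref{eq:gradient}, the sum contributes to $U_bf$ a function whose oscillation on
$Q$ is $\lesssim r\sum_{j\leq k}2^j\lesssim1$. By \eqref{eq:average} with $R=2^k$, the
last term contributes a function whose mean square on $Q$ is $\lesssim1$. This proves
the estimate in $\BMO$.

\step{Step 3 - Interpolation}
For $0\leq\re z\leq1$ put
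\[
a_z(x,\xi)=e^{z^2}\jap\xi^{-m-\lambda-z(n-\rho)/2}\,a(x,\xi).
\]
The factor $e^{z^2}$ absorbs the powers of $z$ produced by differentiation. Hence
$a_z\in S^{-\lambda}_{\rho,\delta}$ uniformly in the strip, and
$a_z\in S^{m_\infty}_{\rho,\delta}$ uniformly for $\re z=1$. Since $a$ has compact
support, the families $T_{a_z}$ and $(T_{a_{\bar z}})^*$ are holomorphic. By
Proposition \ref{prop:L2} and Step 2, both satisfy the hypotheses of Proposition
\ref{prop:FS}. At $t=|1-2/p|$ we have $a_t=e^{t^2}a$. Thus $T_a$ is bounded on $L^p$
if $p\geq2$, and $T_a^*$ is bounded on $L^{p'}$ if $p\leq2$. Duality completes the
proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CIS}
{\sc A.~J. Castro, A.~Israelsson, and W.~Staubach}, {\em Regularity of Fourier
integral operators with amplitudes in general H\"ormander classes}, Anal. Math.
Phys., 11 (2021), Paper No.~121. Theorem numbers and descriptions of proofs refer to
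the preprint arXiv:2003.12878 of March 2020.

\bibitem{DS}
{\sc D.~Dos Santos~Ferreira and W.~Staubach}, {\em Global and local regularity of
Fourier integral operators on weighted and unweighted spaces}, Mem. Amer. Math. Soc.,
229 (2014).

\bibitem{Feff}
{\sc C.~Fefferman}, {\em A note on spherical summation multipliers}, Israel J. Math.,
15 (1973), pp.~44--52.

\bibitem{Feff2}
{\sc C.~Fefferman}, {\em $L^p$ bounds for pseudo-differential operators}, Israel J.
Math., 14 (1973), pp.~413--417.

\bibitem{FS}
{\sc C.~Fefferman and E.~M. Stein}, {\em $H^p$ spaces of several variables}, Acta
Math., 129 (1972), pp.~137--193.

\bibitem{HPR}
{\sc A.~Hassell, P.~Portal, and J.~Rozendaal}, {\em Off-singularity bounds and Hardy
spaces for Fourier integral operators}, arXiv:1811.11376.

\bibitem{IMS}
{\sc A.~Israelsson, T.~Mattsson, and W.~Staubach}, {\em Boundedness of Fourier
integral operators on classical function spaces}, arXiv:2302.00312.

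\bibitem{RuSu}
{\sc M.~Ruzhansky and M.~Sugimoto}, {\em A local-to-global boundedness argument and
Fourier integral operators}, J. Math. Anal. Appl., 473 (2019), pp.~892--904.

\bibitem{Schwartz}
{\sc J.~T. Schwartz}, {\em Nonlinear functional analysis}, Gordon and Breach, New
York, 1969.

\bibitem{SSS}
{\sc A.~Seeger, C.~D. Sogge, and E.~M. Stein}, {\em Regularity properties of Fourier
integral operators}, Ann. of Math. (2), 134 (1991), pp.~231--251.

\bibitem{Smith}
{\sc H.~F. Smith}, {\em A Hardy space for Fourier integral operators}, J. Geom. Anal.,
8 (1998), pp.~629--653.

\bibitem{Stein}
{\sc E.~M. Stein}, {\em Harmonic analysis: real-variable methods, orthogonality, and
oscillatory integrals}, Princeton University Press, Princeton, NJ, 1993.

\bibitem{WH}
{\sc G.~Wang and S.~He}, {\em Notes on regularity of Fourier integral operators with
symbol in $S^m_{0,\delta}$}, arXiv:2412.00409.

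\bibitem{YZZ}
{\sc X.~Ye, C.~Zhang, and X.~Zhu}, {\em Fourier integral operators on Hardy spaces
with amplitudes in forbidden H\"ormander class}, arXiv:2406.03076.

\bibitem{ZL}
{\sc X.~Zhu and W.~Li}, {\em Endpoint regularity of general Fourier integral
operators}, arXiv:2408.15280.

\end{thebibliography}

\end{document}
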